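\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Map}{Map}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathfrak X}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathrm F}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}

\title[Finiteness properties of surface Houghton groups]
{An elementary proof of the finiteness properties of surface Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

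\begin{abstract}
Aramayona, Bux, Kim and Leininger proved that the \emph{surface Houghton
group} $\B_n$ is of type $\F_{n-1}$ and not of type $\FP_n$, for each
$n\ge2$. We give a short proof of their theorem that quotes no
connectivity result for complexes of curves, arcs or handles. One surgery
argument reduces the connectivity that is needed to linear algebra in the
mod~$2$ homology of a surface.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $n\ge2$, and let $\Sigma_n$ be the surface obtained from a sphere with
$n$ holes by attaching to each hole an infinite ray of two-holed tori. The
\emph{surface Houghton group} $\B_n$ consists of the mapping classes of
$\Sigma_n$ that, outside a compact set, only translate and permute these
rays; the precise definition is in Section~\ref{sec:surfaces}. These groups
were introduced by Aramayona--Bux--Kim--Leininger \cite{ABKL}. They are
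relatives of the Houghton groups and the braided Houghton groups, whose
finiteness properties were determined by Brown \cite{Br} and by
Genevois--Lonjou--Urech \cite{GLU}, respectively.

\subsection{Finiteness properties}
A group $G$ has type $\F_d$ when some $K(G,1)$ has finitely many cells of
dimension at most $d$. It has type $\FP_d$ when the $\Z G$-module $\Z$ has
a projective resolution that is finitely generated in degrees at most $d$.
We give a new proof of the main theorem of \cite{ABKL}.

\begin{theorem}\label{thm:main}
For every $n\ge2$, the group $\B_n$ is of type $\F_{n-1}$ and is not of
type $\FP_n$.
\end{theorem}

The proof in \cite{ABKL} applies Brown's criterion to a cube complex, and
its difficulty lies in the connectivity of the descending links. These
links are complete joins over piece complexes, which are shown to be weakly
Cohen--Macaulay so that a theorem of Hatcher--Wahl \cite{HW} applies. A
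second complete join and a bad simplex argument lead from piece complexes
to tethered handle complexes. The connectivity of the latter is quoted from
\cite{ABF}. It rests on work of Hatcher--Vogtmann \cite{HV}, which rests in
turn on the connectivity of complexes of curves and arcs. Later papers on
related groups \cite{DZ,HKUW} follow the same general plan.

We keep Brown's criterion and the cube complex, and replace this chain of
results by a direct argument. Apart from textbook topology, we quote only
Brown's criterion, the Morse lemma, and the fact that mapping class groups
of compact surfaces are of type $\F_\infty$.

\subsection{Handles and linear algebra}
We record a handle as a pair of loops whose ends alternate at a base point
on the boundary. A descending link is then \emph{equal} to a complex of
handles, so no complete joins arise. Its connectivity comes from two
observations. First, surgery on loops does not change their span in
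homology, so the systems of loops that span homology form a contractible
poset. Second, inside one such system, a set of handles is non-separating
exactly when its loops are linearly independent, and the resulting finite
complex is highly connected by the exchange property of bases.

The individual tools have well-known sources. The surgery is Hatcher's
\cite{Hat}, and Lemma~\ref{lem:surgery} is a homological variant of the
contractibility of the poset of filling arc systems \cite{Har}. Our handles
are a based form of the tethered chains of \cite{HV}, and
Lemma~\ref{lem:link} is a case of the link argument of that paper.
Lemma~\ref{lem:linear} is an estimate of a kind familiar for matroids
\cite{AB}. Br\"uck--Gupta \cite{BG} obtain connectivity from a similar
comparison with a contractible poset, the spine of Outer space. Finally,
the removal of repeated base points in Section~\ref{sec:several} adapts the
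bad simplex argument of \cite{ABKL}. What appears to be new is the use of
spanning systems to pass directly from surgery to handles.

\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec:surfaces} sets up loops, handles and the groups $\B_n$.
Section~\ref{sec:finiteness} states Brown's criterion and proves two
general lemmas on connectivity. In Section~\ref{sec:cube} we describe the
cube complex and identify its descending links. In Section~\ref{sec:conn}
we show that they are highly connected and deduce Theorem~\ref{thm:main}.

\section{Surfaces}\label{sec:surfaces}

All surfaces are connected and oriented. We use the classification of
surfaces, geodesic representatives and the Alexander method as in
\cite[Chapters 1 and 2]{FM}.

\subsection{Loops and handles}\label{sec:loops}
Let $S$ be a compact surface of genus $g\ge1$, with base points
$v_1,\dots,v_n$ on distinct boundary components $b_1,\dots,b_n$. It may
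have further boundary components. A \emph{loop} at $v_i$ is the isotopy
class, relative to $v_i$, of an unoriented, non-separating simple arc from
$v_i$ to itself. We draw loops as geodesics for a hyperbolic metric with
geodesic boundary. This minimizes the number of \emph{crossings}, meaning
transverse intersections in the interior of $S$, for all pairs at once. A
\emph{system} is a finite set of loops, no two of which cross.

Collapse each boundary component of $S$ to a point, and let $V$ be the
first homology of the resulting closed surface with coefficients in
$\mathbb F_2$. This space has dimension $2g$, its intersection form is
alternating and non-degenerate, and it is spanned by the classes $[a]$ of
the loops $a$ at any one base point. A set of loops in a system has sum
zero in $V$ exactly when it is the mod~$2$ boundary of a union of
complementary regions. Hence \emph{a system is non-separating if and only
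if its classes are linearly independent}.

\begin{definition}[Handle]
A \emph{handle} at $v_i$ is a system of two loops at $v_i$ whose four ends
alternate at $v_i$; equivalently, whose classes have intersection
number~$1$. A set $\sigma$ of handles is \emph{free} if its $2|\sigma|$
loops are distinct and form a non-separating system.
\end{definition}

A regular neighborhood of the union of $b_i$ and a handle at $v_i$ is a
two-holed torus. Non-crossing handles at distinct base points always form a
free set, as they span mutually orthogonal non-degenerate planes in $V$.

For a free set $\sigma$, let $S_\sigma$ be the surface obtained by cutting
$S$ along the loops of $\sigma$. It is connected, and each cut lowers the
genus by at most one, so
\begin{equation}\label{eq:genus}
\operatorname{genus}(S_\sigma)\ge g-2|\sigma|.
\end{equation}
At the base points not used by $\sigma$, the free sets of $S_\sigma$ are
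precisely the sets $\tau$ for which $\sigma\cup\tau$ is free in $S$.

\subsection{Mapping class groups}
We write $\Map(S)$ for the group of orientation-preserving homeomorphisms
of a surface $S$ that fix $\partial S$ pointwise, modulo isotopy relative
to $\partial S$. If $S$ is compact, then $\Map(S)$ is of type $\F_\infty$
\cite{Harv,Har}.

\subsection{Rigid structures and surface Houghton groups}
Let $O_n$ be a sphere with $n$ boundary components and $T$ a torus with
two. The surface $\Sigma_n$ is formed by attaching a ray
$B_i^1,B_i^2,\dots$ of copies of $T$ to the $i$th boundary component of
$O_n$, for each $i$, with consecutive copies always glued by the same map.
These copies are the \emph{pieces}, and each piece $B$ comes with an
identification $\iota_B\colon B\to T$. For $k\in\N^n$, where $0\in\N$, let
$Z_k$ be the union of $O_n$ and the pieces $B_i^j$ with $j\le k_i$. Its
genus is $|k|=k_1+\dots+k_n$.

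A homeomorphism $\varphi$ of $\Sigma_n$ is \emph{rigid away from $Z_k$} if
it maps $Z_k$ onto some $Z_l$, and maps each piece $B$ outside $Z_k$ onto a
piece by $\iota_{\varphi(B)}^{-1}\circ\iota_B$.

\begin{definition}[Surface Houghton group \cite{ABKL}]
The group $\B_n<\Map(\Sigma_n)$ consists of the classes of homeomorphisms
that are rigid away from some $Z_k$.
\end{definition}

Let $G<\B_n$ be the finite-index subgroup that fixes every end. Far out in
the $i$th ray, an element $\varphi\in G$ sends $B_i^j$ to $B_i^{j+t_i}$ for
some $t_i\in\Z$. These integers can be read off from the action on
homology, so they define a homomorphism $t\colon G\to\Z^n$. Let
$R_k\subset G$ be the set of classes with a representative that is rigid
away from $Z_k$, and put $M_k=R_k\cap\ker t$. Such a representative maps
$Z_k$ onto $Z_{k+t(\varphi)}$, so the entries of $t(\varphi)$ sum to zero.
We need four facts.
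\begin{itemize}
\item[(R1)] If $k\le l$ in each coordinate, then $R_k\subset R_l$; and
$G=\bigcup_kR_k$.
\item[(R2)] If $\psi\in R_k$ and $l=k+t(\psi)$, then $\psi^{-1}\in R_l$ and
$R_l\,\psi\subset R_k$.
\item[(R3)] If $|k|=|l|$, then $l=k+t(\psi)$ for some $\psi\in R_k$.
\item[(R4)] Extension by the identity is an isomorphism $\Map(Z_k)\to M_k$.
\end{itemize}
The first two restate the definitions. The third is the classification of
surfaces: there is a homeomorphism $Z_k\to Z_l$ with the required boundary
values. In (R4), only injectivity needs comment. Suppose that $\varphi$ is
supported in $Z_k$ and is isotopic to the identity in $\Sigma_n$. The track
of a point of $\partial Z_k$ under the isotopy centralizes the fundamental
group of the adjacent ray. That is a non-abelian subgroup of the free group
$\pi_1(\Sigma_n)$, so the track is trivial. As $Z_k$ is $\pi_1$-injective,
$\varphi$ fixes every arc of $Z_k$ up to homotopy relative to its
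endpoints. By the Alexander method, $\varphi$ is trivial in $\Map(Z_k)$.

\section{Finiteness properties}\label{sec:finiteness}

\subsection{Brown's criterion}
We use the criterion in the following form \cite[Corollary~3.3(b)]{Br}.

\begin{theorem}[Brown]\label{thm:brown}
Let $n\ge2$, and let a group $G$ act cellularly on a contractible
CW-complex $X$ with cell stabilizers of type $\F_\infty$. Let
$X_0\subset X_1\subset\cdots$ be invariant subcomplexes with union $X$,
each with finitely many orbits of cells. Suppose that, for all large $s$,
the complex $X_s$ is obtained from $X_{s-1}$, up to homotopy, by attaching
a non-empty set of $n$-cells. Then $G$ is of type $\F_{n-1}$ and is not of
type $\FP_n$.
\end{theorem}

Brown phrases the positive conclusion as type $\FP_{n-1}$ together with
finite presentability for $n\ge3$, which is equivalent.

\subsection{Propagating connectivity}
We take $(-1)$-connected to mean non-empty, and $d$-connected to be no
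condition when $d\le-2$. A simplex $\sigma$ is a set of $|\sigma|\ge1$
vertices.

Let $L$ be a simplicial complex whose vertices are divided into two
classes, spanning full subcomplexes $A$ and $B$. For a simplex $\sigma$ of
$B$, let $A_\sigma$ be the intersection of $A$ with the link of $\sigma$.
Let $L_j$ consist of the simplices with at most $j$ vertices in $B$, so
that $L_0=A$.

\begin{lemma}\label{lem:link}
In this situation the following hold.
\begin{itemize}
\item[(a)] If $A$ is $d$-connected and every $A_\sigma$ is
$(d-|\sigma|)$-connected, then $L$ is $d$-connected.
\item[(b)] If $L$ is $d$-connected and $A_\sigma$ is
$(d+1-|\sigma|)$-connected whenever $|\sigma|>j$, then $L_j$ is
$d$-connected.
\end{itemize}
\end{lemma}

\begin{proof}
We obtain $L_i$ from $L_{i-1}$ by attaching the contractible complex
$\sigma*A_\sigma$ along $\partial\sigma*A_\sigma$, for each simplex
$\sigma$ of $B$ with $i$ vertices. If $A_\sigma$ is $(m-i)$-connected, then
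its $(i-1)$-fold suspension $\partial\sigma*A_\sigma$ is $(m-1)$-connected.
Up to homotopy, we then attach only cells of dimension greater than $m$.
Take $m=d$ for (a) and $m=d+1$ for (b).
\end{proof}

Now let $E$ be a finite family of pairs of vectors in a vector space $W$.
Let $\I(E)$ be the complex of subfamilies $\sigma$ whose $2|\sigma|$
vectors are linearly independent.

\begin{lemma}\label{lem:linear}
If $\I(E)$ has a simplex with $2d+3$ vertices, then it is $d$-connected.
\end{lemma}

\begin{proof}
We induct on $d$, the case $d=-1$ being clear. Let $A$ be the given
simplex, and let $B$ be spanned by the other vertices. For a simplex
$\sigma$ of $B$, the complex $A_\sigma$ is $\I(\bar A)$, where $\bar A$ is
the image of the family $A$ in $W/\operatorname{span}(\sigma)$. Passing to
this quotient lowers the rank of the vectors of $A$ by at most $2|\sigma|$.
So they become independent again once we discard at most $2|\sigma|$ pairs,
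and at least $2(d-|\sigma|)+3$ pairs remain. By induction, $A_\sigma$ is
$(d-|\sigma|)$-connected. Now apply Lemma~\ref{lem:link}(a).
\end{proof}

\section{A contractible cube complex}\label{sec:cube}

The complex in this section is that of \cite{ABKL}, which is modeled on
those of \cite{GLU,ABF} and is studied further in \cite{TW}. We present it
as a union of orthants, from which its properties can be read off directly.

Give $\R_+^n=[0,\infty)^n$ its standard cubulation, and let
$\lfloor x\rfloor\in\N^n$ be the coordinatewise integer part of $x$. Define
$\X$ to be the quotient of $G\times\R_+^n$ by
\[
(\varphi\psi,\,x)\sim(\varphi,\,x+t(\psi))
\qquad\text{for }\psi\in R_{\lfloor x\rfloor}.
\]
This is an equivalence relation by (R2), and we write $[\varphi,x]$ for the
class of $(\varphi,x)$. On an open cube, $\lfloor x\rfloor$ is constant and
equal to the bottom vertex, and on the boundary of the cube it can only be
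larger. So, by (R1), the relation glues closed cubes by translations. Thus
$\X$ is a cube complex in which each orthant $\{\varphi\}\times\R_+^n$
embeds, and each cube has a well-defined set $I\subset\{1,\dots,n\}$ of
\emph{directions}.

The group $G$ acts on $\X$ by left multiplication. It preserves directions
and the \emph{height} $h[\varphi,x]=x_1+\dots+x_n$. Let $\X_s$ be the union
of the cubes on which $h\le s$.

\begin{theorem}\label{thm:cube}
The complex $\X$ is contractible. Moreover:
\begin{itemize}
\item[(a)] If $c\subset\R_+^n$ is a cube with bottom vertex $k$, then the
stabilizer of $[1,c]$ is $M_k$.
\item[(b)] Two cubes with the same directions, and with bottom vertices of
the same height, lie in the same orbit.
\end{itemize}
In particular, cube stabilizers are of type $\F_\infty$, and each $\X_s$
has finitely many orbits of cubes.
\end{theorem}

\begin{proof}
Put $u=(1,\dots,1)$. By (R1), the formula
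$[\varphi,x]\mapsto[\varphi,x+su]$, for $s\ge0$, defines a homotopy of $\X$
starting at the identity. A compact subset of $\X$ lies in the orthants of
finitely many elements $\varphi$, and these all belong to $R_{su}$ for some
integer $s$. For them we have $[\varphi,x+su]=[1,x+su+t(\varphi)]$, so the
homotopy moves the compact set into a single orthant. Hence all homotopy
groups of $\X$ vanish.

For (a), let $x$ and $y$ be interior points of $c$. Then
$[\varphi,x]=[1,y]$ means that $\varphi\in R_k$ and $y=x+t(\varphi)$. Since
$\lfloor x\rfloor=\lfloor y\rfloor$, this happens exactly when
$\varphi\in M_k$ and $x=y$.

For (b), let $c$ and $c'$ be cubes of $\R_+^n$ with the same directions,
whose bottom vertices $k$ and $l$ satisfy $|k|=|l|$. The element $\psi$
from (R3) gives $[\psi,c]=[1,c']$.
\end{proof}

The \emph{descending link} of a vertex $w$ has one $(p-1)$-simplex for each
$p$-cube with top vertex $w$, where $p\ge1$. By the Morse lemma
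\cite[Section~2]{BB}, the complex $\X_s$ is obtained from $\X_{s-1}$, up to
homotopy, by coning off the descending links of the vertices of height $s$.
We now identify these links.

\begin{definition}[Handle complex]
For a compact surface $S$ with base points $v_1,\dots,v_n$, the
\emph{handle complex} $\K_n(S)$ has as its simplices the free sets that
contain at most one handle at each base point.
\end{definition}

\begin{proposition}\label{prop:link}
Let $k\in\N^n$ have positive entries, and put one base point on each
boundary component of $Z_k$. The descending link of any vertex of height
$|k|$ is isomorphic to $\K_n(Z_k)$. This complex has dimension $n-1$, and
$H_{n-1}(\K_n(Z_k))\ne0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cube}(b), we may take the vertex to be $[1,k]$. For
$I\subset\{1,\dots,n\}$, let $e_I\in\N^n$ be the indicator vector. By
Theorem~\ref{thm:cube}, the cubes with top vertex $[1,k]$ and directions
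$I$ form a single $M_k$-orbit, isomorphic to $M_k/M_{k-e_I}$. Passing to a
face corresponds to the natural projection of cosets.

We check that $\K_n(Z_k)$ has the same description. Choose a handle
$\eta_i$ at $v_i$ inside the outermost piece $B_i^{k_i}$. That piece is
then a regular neighborhood of $b_i\cup\eta_i$. For any simplex with base
points indexed by $I$, the corresponding neighborhoods are collars of the
$b_i$, each with two bands attached in the same pattern. Their complement
is connected, of genus $|k|-|I|$, with $n$ boundary components. By the
classification of surfaces, $M_k=\Map(Z_k)$ is transitive on such
simplices.

A mapping class that preserves $\eta_i$ also preserves the linear order of
its four ends at $v_i$, so it fixes both loops with their orientations.
Thus a class preserving $\{\eta_i\}_{i\in I}$ can be represented by the
identity on the pieces $B_i^{k_i}$ with $i\in I$. So the stabilizer of this
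simplex is $M_{k-e_I}$, and we obtain the isomorphism.

Finally, choose a second handle $\eta_i'\neq\eta_i$ at $v_i$ in each
$B_i^{k_i}$, for instance the image of $\eta_i$ under the Dehn twist about
one of its loops. These $2n$ handles span a join of $n$ copies of $S^0$.
This is an $(n-1)$-sphere in a complex of dimension $n-1$, so it is
non-zero in homology.
\end{proof}

\section{Connectivity properties of handle complexes}\label{sec:conn}

It remains to prove the following.

\begin{theorem}\label{thm:conn}
Let $S$ be a compact surface of genus $g$ with $n$ base points. If
$g\ge4d+5$ and $n\ge d+2$, then $\K_n(S)$ is $d$-connected.
\end{theorem}

We first work at a single base point $v$, with two auxiliary objects. Let
$\HH(S)$ be the complex of all free sets of handles at $v$. Let $\PP$ be
the poset, under inclusion, of the systems of loops at $v$ whose classes
span $V$. We show that $\PP$ is contractible, and then use
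Lemma~\ref{lem:link} to carry connectivity from $\PP$ to $\HH(S)$, and from
$\HH(S)$ to $\K_n(S)$.

\subsection{Spanning systems}
For a system $\alpha$ of loops at $v$, possibly empty, put
$\PP_\alpha=\{\Delta\in\PP:\alpha\subset\Delta\}$.

\begin{lemma}\label{lem:surgery}
The poset $\PP_\alpha$ is contractible.
\end{lemma}

\begin{proof}
Given a system $\Gamma$ at $v$, let $c(a)$ be the number of crossings of a
loop $a$ with $\Gamma$. Suppose that $a$ crosses a loop of $\Gamma$, and
let $\gamma$ be a segment of that loop from $v$ to its first crossing with
$a$. Split $a$ at this crossing, and close up each half by a parallel copy
of $\gamma$. We obtain two simple arcs $a'$ and $a''$ at $v$, with
\begin{equation}\label{eq:surgery}
[a]=[a']+[a'']
\qquad\text{and}\qquad
c(a')+c(a'')<c(a).
\end{equation}
They can be drawn in a thin neighborhood of $a\cup\gamma$, crossing neither
$a$ nor each other. If one of them separates, its class is zero and we
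discard it.

First take $\Gamma=\alpha$. By \eqref{eq:surgery} and induction on $c$, the
loops that do not cross $\alpha$ span $V$. So if $\alpha$ does not span, we
can enlarge it by a loop outside its span. Repeating this shows that
$\PP_\alpha$ is non-empty.

Now take $\Gamma\in\PP_\alpha$. We show that the inclusion of each finite
subposet $F\subset\PP_\alpha$ is null-homotopic, by induction on the sum of
$c(a)$ over the distinct loops $a$ that occur in $F$. Recall that poset
maps $f\le f'$ are homotopic. If the sum is zero, then
$\Delta\subset\Delta\cup\Gamma\supset\Gamma$ contracts $F$ in $\PP_\alpha$.

Otherwise, follow a loop of $\Gamma$ from $v$ until it first crosses a loop
occurring in $F$. Call this loop $a$, and form $a'$ and $a''$ at this
crossing. No loop occurring in $F$ crosses the interior of the segment
$\gamma$. So if $\Delta\in F$ contains $a$, then $a'$ and $a''$ cross no
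loop of $\Delta$. Define
\[
f_1(\Delta)=
\begin{cases}
\Delta\cup\{a',a''\}&\text{if }a\in\Delta,\\
\Delta&\text{otherwise,}
\end{cases}
\qquad\qquad
f_2(\Delta)=f_1(\Delta)\smallsetminus\{a\}.
\]
The system $f_2(\Delta)$ still spans, by \eqref{eq:surgery}. It still
contains $\alpha$, because $a$ crosses $\Gamma\supset\alpha$ and so is not
in $\alpha$. Thus $f_1$ and $f_2$ are poset maps $F\to\PP_\alpha$ with
$\Delta\subset f_1(\Delta)\supset f_2(\Delta)$, and the inclusion of $F$ is
homotopic to $f_2$. By \eqref{eq:surgery}, the sum is smaller for $f_2(F)$
than for $F$, so $f_2$ is null-homotopic.
\end{proof}

\subsection{Handles at one base point}

\begin{proposition}\label{prop:one}
If $S$ has genus $g\ge4d+5$, then $\HH(S)$ is $d$-connected.
\end{proposition}

\begin{proof}
We may assume $d\ge-1$. For $\Delta\in\PP$, let $\HH(\Delta)\subset\HH(S)$
be the full subcomplex on the handles contained in $\Delta$. Loops of
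$\Delta$ do not cross, so a set of these handles is free exactly when its
classes in $V$ are independent. Hence $\HH(\Delta)$ is a complex of the
form $\I(E)$.

Choose a basis of $V$ in $\Delta$, and remove handles from this basis one
at a time for as long as possible, say $m$ times. The remaining $2g-2m$
loops span an isotropic subspace, so $2g-2m\le g$. Therefore $m\ge g/2$,
and so $m\ge2d+3$. The $m$ handles form a simplex, and
Lemma~\ref{lem:linear} shows that $\HH(\Delta)$ is $d$-connected.

Regard $\PP$ as a simplicial complex, and let $L\subset\HH(S)*\PP$ consist
of the simplices $\sigma\cup\{\Delta_0\subsetneq\dots\subsetneq\Delta_p\}$
with $\sigma$ in $\HH(\Delta_0)$, together with $\HH(S)$ and $\PP$
themselves. Apply Lemma~\ref{lem:link} twice. With $A=\PP$, the complex $A$
and all the $A_\sigma$ are contractible by Lemma~\ref{lem:surgery}, so $L$
is $d$-connected by part~(a). With $A=\HH(S)$, the complex associated to a
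chain $\Delta_0\subsetneq\dots\subsetneq\Delta_p$ is $\HH(\Delta_0)$, which
is $d$-connected. So $L_0=\HH(S)$ is $d$-connected by part~(b).
\end{proof}

\subsection{Handles at several base points}\label{sec:several}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We induct on $d$. For $d=-1$, the claim is that a handle exists, which is
clear. Let $d\ge0$, and let $L$ be the complex of free sets with at most
one handle at each of $v_1,\dots,v_{n-1}$ and any number of handles at
$v_n$. Its vertices divide into those of $\K_{n-1}(S)$ and those of
$\HH(S)$, where $v=v_n$. Again we apply Lemma~\ref{lem:link} twice.

First take $A=\HH(S)$. For a simplex $\sigma$ of $\K_{n-1}(S)$ we have
$A_\sigma=\HH(S_\sigma)$, and the genus of $S_\sigma$ is at least
$4(d-|\sigma|)+5$ by \eqref{eq:genus}. By Proposition~\ref{prop:one} and
Lemma~\ref{lem:link}(a), the complex $L$ is $d$-connected.

Next take $A=\K_{n-1}(S)$, so that $L_1=\K_n(S)$. For a simplex $\sigma$ of
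$\HH(S)$ we have $A_\sigma=\K_{n-1}(S_\sigma)$. Suppose that
$|\sigma|\ge2$, and put $d'=d+1-|\sigma|<d$. Then
\[
n-1\ge d'+2
\qquad\text{and}\qquad
\operatorname{genus}(S_\sigma)\ge4d+5-2|\sigma|\ge4d'+5 .
\]
By induction, $A_\sigma$ is $d'$-connected. So $L_1$ is $d$-connected by
Lemma~\ref{lem:link}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $s\ge4n-3$. By Proposition~\ref{prop:link} and Theorem~\ref{thm:conn},
the descending link of a vertex of height $s$ is $(n-2)$-connected and
$(n-1)$-dimensional, with non-zero homology in degree $n-1$. It is
therefore homotopy equivalent to a non-trivial wedge of $(n-1)$-spheres.
Hence $\X_s$ is obtained from $\X_{s-1}$, up to homotopy, by attaching a
non-empty set of $n$-cells.

Theorem~\ref{thm:cube} supplies the other hypotheses of
Theorem~\ref{thm:brown}, so $G$ is of type $\F_{n-1}$ and is not of type
$\FP_n$. Since $G$ has finite index in $\B_n$, the same is true of
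$\B_n$. \qed

\end{document}
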